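\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\oH}{\overline{H}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Curvature can speed up flames]{Curvature can speed up flames in the G-equation\\ with shear and cellular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the curvature term in the G-equation need not lower the effective burning velocity. For shear flows in three or more dimensions, it can raise the velocity in any direction oblique to the flow. This answers a question of Mitake, Mooney, Tran, Xin and Yu. For the cellular flow, we prove that the inviscid growth law holds, with the same constant, for every fixed Markstein number. This settles a conjecture and a question of Gao, Long, Xin and Yu. Large Markstein numbers raise the velocity in this flow by an unbounded factor.
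\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the speed at which fronts propagate under the curvature G-equation
\[
{\rm(C)}\quad
\begin{cases}
\displaystyle
G_t+\left(1-d\,\Div\Big(\frac{DG}{|DG|}\Big)\right)_+|DG|+V(X)\cdot DG=0 &\text{ in } \R^N\times(0,\infty),\\
G(X,0)=P\cdot X &\text{ on } \R^N.
\end{cases}
\]
Here $V$ is a smooth periodic incompressible flow, $P\in\R^N\setminus\{0\}$, and $d\ge0$ is the Markstein number. The set $\{G<0\}$ is the burnt region of a premixed flame. The cutoff $a_+=\max\{a,0\}$ expresses that burnt material stays burnt. Solutions are understood in the viscosity sense \cite{CIL}. If
\[
\oH(P,d)=-\lim_{t\to\infty}\frac{G(X,t)}{t}
\]
exists and does not depend on $X$, it is called the \textit{effective burning velocity}.

Curvature smooths a wrinkled flame, and the consensus in combustion theory is that it therefore slows the flame down. Whether $\oH$ is decreasing in $d$ is one of the main problems in the survey of Xin, Yu and Ronney \cite{XYR}. It has been posed in precise forms for the two standard classes of flows.

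For shear flows in the plane, Lyu, Xin and Yu \cite{LXY} proved the slowdown. Mitake, Mooney, Tran, Xin and Yu \cite[Question 1]{MMTXY} asked for a proof or a disproof of
\begin{equation}\label{Q1}
\oH(P,d)<\oH(P,0)
\end{equation}
for shear flows in three dimensions. They verified it when $P$ is parallel to the flow.

For the cellular flow of intensity $A$, defined in (A3) below, Xin and Yu \cite{XY13} proved that
\begin{equation}\label{inviscid}
\oH(p,0)=\frac{\pi A|p|_1}{2\log A+O(1)}\quad\text{as } A\to\infty,\qquad |p|_1:=|p_1|+|p_2|.
\end{equation}
Gao, Long, Xin and Yu \cite{GLXY} conjectured that the growth is still $O(A/\log A)$ when $d>0$. They also asked \cite[Question 2]{GLXY} whether curvature lowers the constant, that is, whether
\begin{equation}\label{Q2}
\limsup_{A\to\infty}\frac{\oH(p,d)\log A}{A}<\frac{\pi|p|_1}{2}\quad\text{for some } p.
\end{equation}

We prove the conjecture, and we disprove \eqref{Q1}, \eqref{Q2} and the monotonicity in $d$.

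\subsection{Main results}
Case 1 is that of shear flows.
\begin{itemize}
\item[(A1)] $N=n+1$ with $n\ge2$, $X=(x,x_{n+1})$, and $V(X)=(0,\dots,0,f(x))$, where $f$ is smooth and $\Z^n$-periodic.
\item[(A2)] $P=(p,p_{n+1})$ with $p\ne0$ and $p_{n+1}\neq0$.
\end{itemize}
Case 2 is that of the cellular flow.
\begin{itemize}
\item[(A3)] $N=2$, $X=x$, $P=p$, and $V(x)=A(-\sin x_1\cos x_2,\ \cos x_1\sin x_2)$ with $A\geq1$.
\end{itemize}

\begin{thm}\label{thm:shear}
Let $n\ge2$, and let $P$ satisfy {\rm(A2)}. There are a flow as in {\rm(A1)} and constants $c,d_0>0$ such that $\oH(P,d)$ exists and
\[
\oH(P,d)\ge\oH(P,0)+cd\quad\text{for all } d\in[0,d_0].
\]
The function $f$ can be chosen with mean zero and with $\|f\|_{L^\infty}$ arbitrarily small.
\end{thm}

No other dimension or direction can be added to this statement. The case $n=1$ is excluded by \cite{LXY}; see also \cite{MMTXY}. If $p_{n+1}=0$, then $\oH(P,d)=|P|$ for all $d$. If $p=0$, then $\oH(P,d)\le|P|+\max(p_{n+1}f)=\oH(P,0)$ whenever $\oH(P,d)$ exists.

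In Case 2, the velocity $\oH(p,d)$ always exists \cite{GLXY}. We write
\[
R:=\frac{A}{1+d}.
\]

\begin{thm}\label{thm:law}
Assume {\rm(A3)} and $d>0$. There are absolute constants $C,R_0>0$ such that
\begin{align}
\oH(p,d)&\ge\frac{\pi A|p|_1}{2\log A+C} &&\text{if } A\ge8d,\label{law-low}\\
\oH(p,d)&\le\frac{\pi A|p|_1}{2\log R-2\log\log R-11} &&\text{if } R\ge R_0.\label{law-up}
\end{align}
In particular, for every fixed $d>0$ and $p\neq0$,
\[
\lim_{A\to\infty}\frac{\oH(p,d)\log A}{A}=\frac{\pi|p|_1}{2}.
\]
\end{thm}

Away from the coordinate axes, we can determine the order of $\oH$ for all values of $d$.

\begin{thm}\label{thm:joint}
Assume {\rm(A3)}. There are absolute constants $c,C>0$ such that, for all $A\ge8$ and $d>0$,
\[
\frac{cA\min\{|p_1|,|p_2|\}}{\log(2+R)}\le\oH(p,d)\le\frac{CA|p|_1}{\log(2+R)}.
\]
\end{thm}

For $d\ge A$ and $p_1p_2\neq0$, the velocity is thus of order $A$, whereas the inviscid velocity is of order $A/\log A$.

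\subsection{Literature and discussions}
For $d=0$, the existence of $\oH$ was proved in \cite{CNS,XY10}. For $d>0$, it was proved for the cellular flow in \cite{GLXY}, and it can fail for strong shear flows \cite{MMTXY}. If the curvature is replaced by the Laplacian, the velocity in the cellular flow stays bounded as $A\to\infty$ \cite{LiuXY11}. Numerical results on the curvature effect can be found in \cite{LiuXY13}. We know of no earlier example with $\oH(P,d)>\oH(P,0)$, and of no earlier proof of a growth law for the cellular flow with $d>0$.

Our approach comes from the work of Giga, Mitake and Tran \cite{GMT} on the crystal growth equation
\[
u_t=\left(\Div\Big(\frac{Du}{|Du|}\Big)+1\right)|Du|+f(x).
\]
For shear flows, (C) reduces to a graph version of this equation. They bound the growth from below by the subsolution $ct\mathbf 1_E$, where $f=c$ on $E$ and the curvature of $\partial E$ does not exceed the driving force \cite[Lemma 3.3]{GMT}. The graph of this barrier has vertical walls, so a speed attained in $E$ is unaffected by the medium outside $E$. They also use that, for radial functions, the curvature becomes an inward drift of size $(n-1)/r$.

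All our lower bounds use barriers with vertical walls, and the inward drift is the source of the speedup. In Case 1, the walls confine the problem to a thin tube around one periodic ray. We design the flow so that the front focuses along one part of the ray and spreads along the rest. The two parts carry different weights, and the gain exceeds the loss. In Case 2, the barriers are very flat caps, which cross a separatrix at almost no curvature cost, and concave slits and corners, which curvature fills quickly.

Several other ingredients are known. Bounding stationary subsolutions by travel times, and using the cutoff to follow streamlines, are ideas from \cite{GLXY}, where they are carried out through a game. The staircase route along separatrices is the one behind \eqref{inviscid}. First-order expansions at minimizing orbits are familiar from vanishing viscosity problems; see \cite{AIPS}. The recursion in Lemma \ref{lem:corner} has the form of oriented bootstrap percolation \cite{S}.

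\subsection*{Organization of the paper}
Section \ref{sec:shear} contains the proof of Theorem \ref{thm:shear}, and Section \ref{sec:cell} those of Theorems \ref{thm:law} and \ref{thm:joint}. In Section \ref{sec:further}, we quantify the speedup, show that $\oH(\cdot,d)$ need not be convex, and state what remains open.

\section{Case 1: shear flows}\label{sec:shear}
Conditions (A1)--(A2) are in force throughout this section. The velocity $\oH$ is positively homogeneous in $P$, and a reflection in $x_{n+1}$ only changes the sign of $f$. We may therefore take $p_{n+1}=1$.

\subsection{Ergodic problem}
For $\xi\in\R^n$ and a function $\phi=\phi(x)$, put
\[
W(\xi)=\sqrt{1+|\xi|^2},\qquad \kappa[\phi]=\Div\frac{D\phi}{W(D\phi)},\qquad
\cN_d[\phi]=(1-d\kappa[\phi])W(D\phi)+f.
\]
We use the following known result for the problem without cutoff.

\begin{prop}[{\cite{LS}, \cite[Section 3]{MMTXY}}]\label{prop:cell}
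For each $d>0$, there are $\lam_d\in\R$ and $u_d\in C^2(\R^n)$ such that $u_d-p\cdot x$ is $\Z^n$-periodic and $\cN_d[u_d]=\lam_d$ in $\R^n$.
\end{prop}

A barrier in a single tube is enough to bound $\lam_d$ from below.

\begin{lem}\label{lem:tube}
Let $d>0$ and $k\in\Z^n\setminus\{0\}$. Let $T$ be a nonempty open set within bounded distance of the line $\R k$, with $T+k=T$. Suppose that $\phi\in C^2(T)$ tends to $+\infty$ at $\partial T$, and that
\[
\phi(x+k)=\phi(x)+p\cdot k,\qquad \cN_d[\phi]\ge\lam\quad\text{in } T
\]
for a constant $\lam>\max f$. Then $\oH(P,d)$ exists, and $\oH(P,d)=\lam_d\ge\lam$.
\end{lem}

\begin{proof}
The function $\phi-u_d$ is $k$-periodic and blows up at $\partial T$, so it has a minimum point in $T$. At this point $D\phi=Du_d$ and $D^2\phi\ge D^2u_d$. Hence $\lam_d=\cN_d[u_d]\ge\cN_d[\phi]\ge\lam$.

Since $\lam_d>\max f$, we have $1-d\kappa[u_d]>0$ everywhere. Thus $x_{n+1}+u_d(x)-\lam_dt$ solves the equation in (C). By the comparison principle, it stays within bounded distance of $G$.
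\end{proof}

\subsection{Construction of the flow}
We choose a smooth solution of the inviscid problem first, and then read off $f$.

Take a primitive vector $k\in\Z^n$ such that $\bar q:=p\cdot\hat k>0$, where $\hat k=k/|k|$. Write
\[
p=\bar q\,\hat k+p^\perp,\qquad x=s\hat k+y\quad\text{with } y\perp k.
\]
Fix $r_0>0$ so small that the tube $\{|y|\le r_0\}$ is disjoint from its translates by $\Z^n\setminus\Z k$. We denote by $\langle\cdot\rangle$ the mean of a $|k|$-periodic function of $s$. For $0<\eta<\bar q$, define the periodic functions
\[
q(s)=\bar q+\eta\sin\frac{2\pi s}{|k|},\qquad \omega=\sqrt{1+q^2},\qquad
\ell(s)=\int_0^s\big(\langle\omega\rangle-\omega\big).
\]
Let $\chi$ be a smooth function with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. In the tube, set
\[
v(x)=\chi\Big(\frac{|y|}{r_0}\Big)\left(\int_0^s(q-\bar q)-p^\perp\cdot y+\frac12q(s)\ell'(s)|y|^2\right).
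\]
Extend $v$ periodically to the translates of the tube, and by zero elsewhere. Finally, let
\begin{equation}\label{def-f}
u=p\cdot x+v,\qquad \lam_0=\int_{[0,1]^n}W(Du)\,dx,\qquad f=\lam_0-W(Du).
\end{equation}
Near the axis, we have
\begin{equation}\label{u-axis}
u(x)=\int_0^sq+\frac12q(s)\ell'(s)|y|^2\quad\text{for } |y|\le r_0/2.
\end{equation}

\begin{lem}\label{lem:flow}
The function $f$ is smooth, periodic and of mean zero, and
\[
\oH(P,0)=\lam_0\ge1+\max f.
\]
By the choice of $k$ and $\eta$, the norm $\|f\|_{L^\infty}$ can be made arbitrarily small.
\end{lem}

\begin{proof}
By \eqref{def-f}, the function $x_{n+1}+u(x)-\lam_0t$ is a classical solution of the equation in (C) with $d=0$. Since $W\geq1$, the first assertions follow.

We have $\|Dv\|_{L^\infty}\le C|p^\perp|+C'\eta$, where $C$ depends only on $\chi$ and $C'$ does not depend on $\eta$. We choose $\hat k$ close to $p/|p|$, and then $\eta$ small. It remains to note that $\|f\|_{L^\infty}\le2\|Dv\|_{L^\infty}$.
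\end{proof}

\subsection{Effective burning velocity}
Since $\omega$ is not constant and $n\ge2$, the number
\[
c_0:=(n-1)\,\frac{\langle\omega^2\rangle-\langle\omega\rangle^2}{\langle\omega/q\rangle}
\]
is positive. The function
\[
c_0\frac{\omega}{q}+\frac{q'}{q\omega}+(n-1)\omega\ell'
\]
has mean zero. Indeed, the middle term is the derivative of a function of $q$, and $\langle\omega\ell'\rangle=\langle\omega\rangle^2-\langle\omega^2\rangle$. Let $w=w(s)$ be a primitive of this function. Then $w$ is $|k|$-periodic, and
\begin{equation}\label{eq-w}
\frac q\omega\,w'-\frac{q'}{\omega^2}-(n-1)q\ell'=c_0.
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{thm:shear}}]
Let $f$ be given by \eqref{def-f}. We construct a barrier for Lemma \ref{lem:tube} with $\lam=\lam_0+c_0d/2$.

\smallskip
\noindent\textit{Step 1. The barrier.}
Put $\Psi(x)=e^{-2\ell(s)}|y|^2$. By \eqref{u-axis}, for $|y|\le r_0/2$,
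\[
Du\cdot D\Psi=-2\ell'\Psi\Big(q+\frac12(q\ell')'|y|^2\Big)+2q\ell'\Psi=O(|y|^4),
\qquad |D\Psi|^2\ge4e^{-4\ell}|y|^2.
\]
Fix $\del>0$ with $2(n-1)\del e^{-2\ell}\le c_0/4$. Then fix $b>0$ so small that the tube $T=\{\Psi<b\}$ lies in $\{|y|\le r_0/2\}$ and
\[
2Du\cdot D\Psi\ge-\frac\del2|D\Psi|^2\quad\text{in } T.
\]
Choose a smooth function $g:[0,b)\to\R$ with $g'\ge\del$, such that $g(\sigma)=\del\sigma$ near $0$ and $g(\sigma)=-\log(b-\sigma)$ near $b$. For $d\in[0,1]$, define
\[
\phi_d=u+g(\Psi)+d\,w\quad\text{in } T.
\]
This function has the periodicity and the blow-up required in Lemma \ref{lem:tube}. Moreover,
\begin{equation}\label{gain}
|D\phi_0|^2-|Du|^2=2g'Du\cdot D\Psi+(g')^2|D\Psi|^2\ge\frac12(g')^2|D\Psi|^2.
\end{equation}
By \eqref{def-f} and the convexity of $W$,
\begin{equation}\label{split}
\cN_d[\phi_d]-\lam_0\ge Y+d\,Z_d,
\end{equation}
where
\[
Y=W(D\phi_0)-W(Du),\qquad
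Z_d=\frac{D\phi_0\cdot Dw}{W(D\phi_0)}-\kappa[\phi_d]\,W(D\phi_d).
\]
By \eqref{gain}, we have $Y\ge0$ in $T$, and $Y>0$ where $y\ne0$.

\smallskip
\noindent\textit{Step 2. Near the axis.}
On $\{y=0\}$, we have $D\phi_0=q\hat k$ and
\[
\kappa[\phi_0]\,W(D\phi_0)=\Delta\phi_0-\frac{D^2\phi_0D\phi_0\cdot D\phi_0}{\omega^2}
=\frac{q'}{\omega^2}+(n-1)\big(q\ell'+2\del e^{-2\ell}\big).
\]
Hence \eqref{eq-w} gives $Z_0\ge3c_0/4$ there. By continuity and periodicity in $s$, there are $\rho,d_1>0$ such that $\{|y|\le\rho\}\subset T$ and
\[
Y+d\,Z_d\ge c_0d/2\quad\text{for } |y|\le\rho,\ 0\le d\le d_1.
\]

\smallskip
\noindent\textit{Step 3. Away from the axis.}
We claim that $\kappa[\phi_d]$ is bounded in $T$, uniformly in $d\in[0,1]$. Only a neighborhood of $\partial T$ needs attention. There the graph $\{h=\phi_d(x)\}$ is the zero set of
\[
\Theta(x,h)=\Psi(x)-b+\exp\big(u(x)+d\,w(s)-h\big).
\]
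On the graph, the exponential equals $b-\Psi$, which is small. So $D^2\Theta$ is bounded there, and $|D\Theta|\ge|D\Psi|-C(b-\Psi)$ is bounded away from zero. The mean curvature of the graph is therefore bounded, as claimed. It follows that $|Z_d|\le C_1W(D\phi_0)$ in $T$, with $C_1$ independent of $d$.

On $T\cap\{|y|\ge\rho\}$, the ratio $Y/W(D\phi_0)$ is continuous, positive and periodic in $s$, and it tends to $1$ at $\partial T$. It thus has a lower bound $c_1>0$. For all small $d$, we obtain on this set
\[
Y+d\,Z_d\ge(c_1-C_1d)W(D\phi_0)\ge c_1/2\ge c_0d/2.
\]

By \eqref{split} and Steps 2 and 3, we have $\cN_d[\phi_d]\ge\lam_0+c_0d/2$ in $T$ for all small $d$. Lemmas \ref{lem:tube} and \ref{lem:flow} now give the theorem with $c=c_0/2$.
\end{proof}

\begin{rem}
Since $\oH(P,d)=\lam_d$, the theorem also holds for the equation without cutoff. The numbers $\lam_d$ and $\oH(P,0)$ are $1$-Lipschitz functions of $f$ in the supremum norm. For fixed $d\in(0,d_0]$, the inequalities $\lam_d>\oH(P,0)>\max f$ therefore persist under small perturbations of $f$. In particular, \eqref{Q1} also fails among profiles with one maximum point and one minimum point per period, which is the class considered in \cite{MMTXY}.
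\end{rem}

\section{Case 2: the cellular flow}\label{sec:cell}
We now assume (A3) and $d>0$, and we write $\oH=\oH(p,d)$. The letter $C$ denotes absolute constants.

We have $|V|\le A$, and the flow preserves $\psi(x)=\sin x_1\sin x_2$. The components of $\{\psi\ne0\}$ are called \textit{cells}. The points $\pi(i,j)$ with $i,j\in\Z$ are called \textit{vertices}, and they are even or odd according to the parity of $i+j$. The flow orients the \textit{edge} between two neighboring vertices, and we write $v\to v'$ if it runs from $v$ to $v'$. Horizontal edges run from odd to even vertices, and vertical edges from even to odd vertices.

The isometries $x\mapsto(\pm x_1,\pm x_2)$ and $x\mapsto(x_2+\pi,x_1)$ preserve the vector field $V$. We call the elements of the group they generate \textit{symmetries}. This group acts transitively on the oriented edges.

\subsection{Ergodic problem}
For a smooth function $\varphi$, let
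\[
F[\varphi]=\big(|D\varphi|-d\,D^2\varphi\,\tau\cdot\tau\big)_++V\cdot D\varphi,
\]
where $\tau$ is a unit vector orthogonal to $D\varphi$. In subsolution tests, $F[\varphi]$ is taken to be $0$ where $D\varphi=0$. If $D\varphi\ne0$ and $g'>0$, then $F[g(\varphi)]=g'(\varphi)F[\varphi]$.

Upper bounds for $\oH$ follow from the comparison principle \cite[Theorem 2.1]{GLXY}. If $w$ is Lipschitz continuous and $w-p\cdot x$ is bounded, then
\begin{equation}\label{upper}
F[w]\le\lam\ \text{ in } \R^2\quad\Longrightarrow\quad\oH\le\lam.
\end{equation}

For lower bounds, we use the following result.

\begin{prop}[{\cite[Theorem 1.1]{GLXY}}]
We have $\oH>0$, and $G(x,t)-p\cdot x+\oH t$ is bounded on $\R^2\times[0,\infty)$.
\end{prop}

Consequently, the half-relaxed limit
\[
u(x)=\limsup_{y\to x,\ t\to\infty}\big(G(y,t)+\oH t\big)
\]
is an upper semicontinuous subsolution of $F[u]=\oH$, and $u-p\cdot x$ is bounded. The lemmas below use only that $u$ is a locally bounded subsolution, so they may be combined with symmetries.

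Because of the cutoff, $u$ also satisfies $V\cdot Du\le\oH$. If $\Phi_t$ is the flow of $V$, this linear inequality gives
\begin{equation}\label{transport}
u(\Phi_t(x))\le u(x)+\oH t\quad\text{for all } x\in\R^2,\ t\ge0.
\end{equation}
To cross streamlines, we use barriers with a vertical wall. No information on $u$ is needed along the wall $\{z=b\}$ in the next lemma.

\begin{lem}\label{lem:wall}
Let $K\subset\R^2$ be compact, $z\in C(K)$, $b\in\R$, and $E=K\cap\{z<b\}\neq\emptyset$. Suppose that $z$ is smooth near $E$, and that $Dz\ne0$ and $F[z]\ge a$ on $E$ for a constant $a>0$. Then
\[
\sup_Eu\le\sup_{E\cap\partial K}u+\frac{\oH}{a}\Big(b-\inf_Ez\Big).
\]
\end{lem}

\begin{proof}
Fix $x_0\in E$ and $\mu>\oH/a$. Choose a smooth function $g$ on $(-\infty,b)$ with $g'\ge\mu$, such that $g(\sigma)=\mu\sigma$ for $\sigma\le z(x_0)$ and $g(\sigma)\to\infty$ as $\sigma\to b$. Then $u-g(z)$ attains its maximum over $E$ at some point $x^*$. Since $F[g(z)]\ge\mu a>\oH$ on $E$, this point lies on $\partial K$. Using $g(\sigma)\ge\mu\sigma$, we get
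\[
u(x_0)\le u(x^*)+\mu\big(z(x_0)-z(x^*)\big)\le\sup_{E\cap\partial K}u+\mu\Big(b-\inf_Ez\Big).
\]
Now let $\mu\downarrow\oH/a$.
\end{proof}

\subsection{The growth law}
For a vertex $v$, let $S_v$ be the closed segment of length $1/2$ centered at $v$ and contained in the two edges leaving $v$. Put $m_v=\max_{S_v}u$.

\begin{lem}\label{lem:edge}
If $A\ge8d$ and $v\to v'$, then
\[
m_{v'}\le m_v+\oH\,\frac{\log A+C}{A}.
\]
\end{lem}

\begin{proof}
By symmetry, we may take $v=(-\pi,0)$ and $v'=0$.

\smallskip
\noindent\textit{Step 1. Flat caps.}
Let $-1/4\le\xi\le0$ and $0<\rho\le1/2$. Set
\[
K=\{\xi\le Ax_1\le1,\ |x_2|\le1\},\qquad z=Ax_1+x_2^2,\qquad b=\xi+\rho^2.
\]
On $E=K\cap\{z<b\}$, we have $A|x_1|\le1/4$ and $|x_2|<\rho$. Hence
\[
V\cdot Dz=-A^2\sin x_1\cos x_2+2Ax_2\sin x_2\cos x_1\ge-A/4.
\]
Also $|Dz|\ge A$ and $D^2z\,\tau\cdot\tau\le2$. Thus $F[z]\ge3A/4-2d\ge A/2$, and Lemma \ref{lem:wall} yields
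\begin{equation}\label{cap}
u(x)\le\max_{|\sigma|\le\rho}u(\xi/A,\sigma)+\frac{\oH}{A}
\quad\text{if } \xi\le Ax_1<\xi+\rho^2-x_2^2.
\end{equation}

We use \eqref{cap} twice. With $\del=1/200$, $\xi=-\del$ and $\rho=1/2$, the cap contains $S_{v'}$. So
\begin{equation}\label{cap1}
m_{v'}\le\max_\Sigma u+\frac{\oH}{A},\qquad\text{where } \Sigma=\{x_1=-\del/A,\ |x_2|\le1/2\}.
\end{equation}
With $\xi=0$ and $\rho=1/4$, we move the cap by symmetries to each of the two sides of $S_v$. This gives
\begin{equation}\label{cap2}
u\le m_v+\frac{\oH}{A}\quad\text{on } L=\{A|x_2|+(x_1+\pi)^2<1/16\}.
\end{equation}

\smallskip
\noindent\textit{Step 2. Transport from $L$ to $\Sigma$.}
Follow the flow backward from a point of $\Sigma$, and put $y=-x_1$. Then $\dot y=A\sin y\cos x_2$. As long as $\del/A\le y\le\pi-1/8$, conservation of $\psi$ gives
\[
|x_2|\le\frac12,\qquad|\sin x_2|\le\frac{\del}{2A\sin y}.
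\]
In this range, $1/\cos x_2\le1+\sin^2x_2$. So $y$ increases to $\pi-1/8$ in a time $t$ with
\[
At\le\int_{\del/A}^{\pi-1/8}\left(\frac1{\sin y}+\frac{\del^2}{A^2\sin^3y}\right)dy\le\log A+C.
\]
At that time, $(x_1+\pi)^2=1/64$ and
\[
A|x_2|\le\frac{\pi\del}{4\sin(1/8)}<\frac3{64}.
\]
The trajectory is therefore in $L$. Combining \eqref{cap1}, \eqref{transport} and \eqref{cap2} proves the lemma.
\end{proof}

For the upper bound, we build a subsolution whose level curves are straight near the separatrices.

\begin{lem}\label{lem:sub}
Let $|p|_1=1$, $0<\ep<1/4$, and $\Lambda=\log(1/(2\ep))$. Then
\[
\oH\le\max\left\{\frac{\pi}{2\Lambda}\Big(A+\frac3\ep\Big),\ \frac{32(1+d)}{\ep}\right\}.
\]
\end{lem}

\begin{proof}
Set $c_v=p\cdot v+\frac\pi2(|p_2|-|p_1|)$ for even $v$, and $c_v=p\cdot v$ for odd $v$. Checking horizontal and vertical edges separately, we find
\begin{equation}\label{increments}
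-\frac{3\pi}2\le c_{v'}-c_v\le\frac\pi2\quad\text{whenever } v\to v'.
\end{equation}
Since $\int_\ep^{\pi/4}ds/s>\Lambda$, there is a smooth function $\theta$ on $[0,\infty)$ with
\[
\theta=0\ \text{ on } [0,\ep],\qquad\theta=1\ \text{ on } [\pi/4,\infty),\qquad0\le\theta'(s)\le\frac1{\Lambda s}.
\]

\smallskip
\noindent\textit{Step 1. The layer $\Omega=\{|\psi|\le\ep/2\}$.}
Let $Q_v=v+[-\pi/2,\pi/2]^2$. Put $e_v=e_1$ for even $v$ and $e_v=e_2$ for odd $v$, so that $v^\pm:=v\pm\pi e_v$ satisfy $v^\pm\to v$. For $x\in Q_v$, let $s=(x-v)\cdot e_v$, and let $y$ be the other coordinate of $x-v$. Define
\[
B(x)=c_v+(c_{v^\pm}-c_v)\,\theta(|s|)\quad\text{for } x\in Q_v,\ \pm s\ge0.
\]
Suppose that $v\to v'$ and $x\in\Omega\cap Q_v\cap Q_{v'}$. In the coordinates of $Q_v$, we have $|\sin s|\le\ep/2$, and so $|s|<\ep$. In those of $Q_{v'}$, we have $|s|=\pi/2$. Both formulas thus give the constant $c_v$ near $x$. The corners of the squares $Q_v$ are not in $\Omega$. Hence $B$ is well defined and smooth in a neighborhood of $\Omega$.

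Locally, $B$ depends on one coordinate only, so $F[B]=|DB|+V\cdot DB$. In $Q_v$, we have $V\cdot e_v=-A\sin s\cos y$ with $\cos y\in[0,1]$. By \eqref{increments},
\[
V\cdot DB=A|\sin s|\cos y\,(c_v-c_{v^\pm})\,\theta'(|s|)\le\frac{\pi A}{2\Lambda},
\qquad|DB|\le\frac{3\pi}{2\Lambda\ep}.
\]
Therefore $F[B]\le\frac{\pi}{2\Lambda}(A+3/\ep)$.

\smallskip
\noindent\textit{Step 2. The cells.}
In the cell with center $\bar x$, define
\[
I(x)=p\cdot\bar x-8+\frac{32}{\ep}|\psi(x)|.
\]
We have $V\cdot D\psi=0$ and $|D\psi|\le1$, and the eigenvalues of $D^2\psi$ lie in $[-1,1]$. Hence $F[I]\le32(1+d)/\ep$ in the cell.

If $x\in\Omega\cap Q_v$ lies in the closure of this cell, then
\[
|B(x)-p\cdot\bar x|\le|B(x)-c_v|+|c_v-p\cdot v|+|p\cdot(v-\bar x)|\le\frac{5\pi}2<8.
\]
So $I<B$ near $\{\psi=0\}$, and $I>B$ near $\{|\psi|=\ep/2\}$. Let $w=B$ on $\{\psi=0\}$, $w=\max\{B,I\}$ on the rest of $\Omega$, and $w=I$ outside $\Omega$. Near every point, $w$ is a smooth subsolution or the maximum of two smooth subsolutions, with the constant given in the statement. It is Lipschitz continuous, and $w-p\cdot x$ is bounded. We conclude by \eqref{upper}.
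\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:law}}]
The two edges leaving a vertex point in opposite directions, and horizontal and vertical edges alternate along an oriented path. So, for every $j\geq1$, there is an oriented path with $2j$ edges from $0$ to a vertex $v_j$ such that $p\cdot v_j=\pi j|p|_1$. If $A\ge8d$, then Lemma \ref{lem:edge} gives
\[
m_{v_j}-m_0\le2j\,\oH\,\frac{\log A+C}{A}.
\]
The numbers $m_v-p\cdot v$ are bounded. Dividing by $j$ and letting $j\to\infty$, we obtain \eqref{law-low}.

To prove \eqref{law-up}, we may assume that $|p|_1=1$. For large $R$, apply Lemma \ref{lem:sub} with $\ep=32R^{-1}\log R$. Then
\[
\Lambda=\log R-\log\log R-\log64,\qquad
\frac3\ep\le\frac{32(1+d)}\ep=\frac A{\log R}\le\frac A\Lambda.
\]
Hence
\[
\oH\le\frac{\pi A}{2\Lambda}\Big(1+\frac1\Lambda\Big)\le\frac{\pi A}{2\Lambda-2}.
\]
Since $2\log64+2<11$, this gives \eqref{law-up}.
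\end{proof}

\subsection{Large Markstein numbers}
When $d$ is large, there is a faster way to advance. Once two neighbors of a vertex in perpendicular directions are burnt, curvature fills the concave corner between them. Set
\[
\ep=\min\Big\{1,\frac dA\Big\},\qquad r=\frac{\ep}{100},\qquad M_v=\max_{v+[-r,r]^2}u.
\]

\begin{lem}\label{lem:corner}
For every vertex $v$,
\[
M_v\le\max\{M_{v-\pi e_1},M_{v-\pi e_2}\}+\frac{C\oH}{A}\log\frac2\ep.
\]
\end{lem}

\begin{proof}
By symmetry, we may take $v=0$. Call a set \textit{good} if $u$ is bounded on it by the right-hand side, for some absolute constant $C$. We have to show that $[-r,r]^2$ is good. Put $\del=r^2/2$.

\smallskip
\noindent\textit{Step 1. Closed streamlines.}
For $0<h\le1/2$, the set $\{|\psi|=h\}$ meets each cell in a single closed orbit. Its period is
\[
\frac8A\int_{\arcsin\sqrt h}^{\pi/2}\frac{ds}{\sqrt{\sin^2s-h^2}}
\le\frac{8\sqrt2}A\int_{\arcsin\sqrt h}^{\pi/2}\frac{ds}{\sin s}\le\frac CA\log\frac2h.
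\]
If $h\le\sin^2r$, this orbit meets the square $v'+[-r,r]^2$ for every vertex $v'$ of the cell.

Let $U$ be the union of the three cells at the origin other than $(0,\pi)^2$. Each of them has $-\pi e_1$ or $-\pi e_2$ as a vertex. By \eqref{transport}, the set
\[
\Gamma=\{x\in U\,:\,\sin^2\del\le|\psi(x)|\le\sin^2r\}
\]
is good.

\smallskip
\noindent\textit{Step 2. Slits.}
We apply Lemma \ref{lem:wall} with
\[
K=[-\pi+r,-\del]\times[-\del,\del],\qquad z=x_1-\frac{x_2^2}\del,\qquad b=-2\del.
\]
On $K$, we have $1\le|Dz|^2\le5$ and $D^2z\,\tau\cdot\tau=-2/(\del|Dz|^2)$. Since $d\ge\ep A$,
\[
F[z]\ge\frac{2d}{5\del}-\sqrt5A\ge A.
\]
Also $b-\min_Kz\le\pi$. The right side of $K$ does not meet $\{z<b\}$. The left side lies in $-\pi e_1+[-r,r]^2$. On the top and bottom sides, $\sin^2\del\le|\psi|\le\del\le\sin^2r$, so these sides lie in $\Gamma$. It follows that
\[
[-\pi+r,-3\del]\times[-\del,\del]
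\]
is good. Only the bound $|V|\le A$ entered the estimate of $F[z]$. The same argument therefore shows that $[-\del,\del]\times[-\pi+r,-3\del]$ is good.

Consequently, the set
\[
\Gamma'=\big\{x\in[-4r,4r]^2\,:\,\min\{x_1,x_2\}\le-3\del,\ |\psi(x)|\le\sin^2r\big\}
\]
is good. Indeed, a point of $\Gamma'$ lies in one of the two rectangles if $\min\{|x_1|,|x_2|\}\le\del$, and it lies in $\Gamma$ otherwise.

\smallskip
\noindent\textit{Step 3. The corner.}
Let $\hat x=(4r,4r)$. We apply Lemma \ref{lem:wall} with
\[
K=[-3\del,4r]^2,\qquad z=-|x-\hat x|,\qquad b=-(4r+3\del).
\]
On $E=K\cap\{z<b\}$, we have $4r<|x-\hat x|\le6r$. Hence
\[
F[z]\ge1+\frac d{|x-\hat x|}-A\ge\frac{\ep A}{6r}-A\ge A.
\]
The set $E\cap\partial K$ lies in the left and bottom sides of $K$. There $|\psi|\le12r\del\le\sin^2r$, so these sides lie in $\Gamma'$. Thus $E$ is good. Since $3\sqrt2\,r>4r+3\del$, the set $E$ contains $[-3\del,r]^2$. The rest of $[-r,r]^2$ lies in $\Gamma'$, and the lemma follows.
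\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:joint}}]
For large $R$, the upper bound follows from \eqref{law-up}. For bounded $R$, it follows from $\oH\le(1+A)|p|$, which is \eqref{upper} with $w=p\cdot x$.

We turn to the lower bound. If $d\le1$, then $8d\le A\le2R$, and \eqref{law-low} suffices. Let $d\ge1$. By symmetry, we may assume that $p_1,p_2\ge0$. Iterating Lemma \ref{lem:corner} $j$ times gives
\[
M_0\le\max_{0\le i\le j}M_{-\pi(i,j-i)}+j\,\frac{C\oH}A\log\frac2\ep.
\]
The numbers $M_v-p\cdot v$ are bounded. Dividing by $j$ and letting $j\to\infty$, we get
\[
\pi\min\{p_1,p_2\}\le\frac{C\oH}A\log\frac2\ep.
\]
Since $d\ge1$, we have $2/\ep\le2\max\{1,2R\}\le(2+R)^2$. This proves the lower bound.
\end{proof}

\section{Some further discussions}\label{sec:further}
We first record how large the speedup in the cellular flow is.

\begin{cor}\label{cor:ratio}
Assume {\rm(A3)} and $p_1p_2\ne0$. There are $\beta\in(0,1)$ and $c,A_0>0$, depending only on $p$, such that the following hold for $A\ge A_0$.
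\begin{itemize}
\item[(i)] If $d\ge A^\beta$, then $\oH(p,d)\ge2\oH(p,0)$.
\item[(ii)] If $d\ge A$, then $\oH(p,d)\ge c\,(\log A)\,\oH(p,0)$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{thm:joint} and \eqref{inviscid}, there is $c'=c'(p)>0$ such that, for large $A$,
\[
\frac{\oH(p,d)}{\oH(p,0)}\ge\frac{c'\log A}{\log(2+R)}.
\]
In (i), the denominator is at most $2(1-\beta)\log A$ for large $A$, and we take $\beta$ close to $1$. In (ii), it is at most $\log3$.
\end{proof}

For an integer $m\geq 1$, the flow $V(mx)$ with Markstein number $d$ has the same effective burning velocity as $V$ with Markstein number $md$. Hence, for each fixed $d>0$ and each $p$ with $p_1p_2\neq0$, the ratio $\oH(p,d)/\oH(p,0)$ is unbounded over smooth incompressible planar flows of period $2\pi$ and mean zero.

The large speedup does not occur along the axes. As a result, curvature can destroy the convexity that $\oH(\cdot,0)$ always has.

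\begin{prop}
Assume {\rm(A3)} with $A>1$. Then
\[
\oH(e_1,d)=\oH(e_2,d)\le\frac{\pi A}{2\log A}\quad\text{for all } d>0.
\]
If $A$ is large and $d\ge A$, then $p\mapsto\oH(p,d)$ is not convex.
\end{prop}

\begin{proof}
The equality holds by symmetry. Let
\[
w(x)=\lam\int_0^{x_1}\frac{ds}{1+A|\sin s|},
\]
where $\lam$ is chosen so that $w-x_1$ is periodic. Then
\[
\frac\pi\lam=\int_0^\pi\frac{ds}{1+A\sin s}\ge2\int_0^{\pi/2}\frac{ds}{1+As}\ge\frac{2\log A}A.
\]
If a smooth function $\varphi$ touches $w$ from above, then $D\varphi=w_{x_1}e_1$ and $\varphi_{x_2x_2}\ge0$ at the contact point. Hence $F[\varphi]\le(1+A|\sin x_1|)w_{x_1}=\lam$ there, and \eqref{upper} gives the bound.

For $d\ge A\ge8$, Theorem \ref{thm:joint} gives $\oH(e_1+e_2,d)\ge cA/\log3$. This exceeds $\oH(e_1,d)+\oH(e_2,d)$ when $A$ is large. Since $\oH(\cdot,d)$ is positively homogeneous of degree one, it is not convex.
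\end{proof}

Some questions on the cellular flow remain open. For fixed $d$, Theorem \ref{thm:law} shows that $\oH(p,d)/\oH(p,0)\to1$ as $A\to\infty$, but it does not give the sign of $\oH(p,d)-\oH(p,0)$. We do not know whether the term $\log\log R$ in \eqref{law-up} is needed. Finally, the lower bounds in Section \ref{sec:cell} rely on the cutoff through \eqref{transport}, and we make no claim about the cellular flow without it.

\end{document}
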